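# Three pairs of pants and Liu's theorem on surfaces of odd Euler characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yi Liu proved that every closed hyperbolic 3-manifold contains an immersed closed quasi-Fuchsian surface of odd Euler characteristic. We give a short proof that uses no homology theory of good pants. The odd parity comes from three explicit pairs of pants in a two-generator subgroup.

## 1. Introduction

**Theorem 1** (Liu [L, Theorem 1.1]). *Let $M$ be a closed hyperbolic 3-manifold. Some connected closed surface of odd Euler characteristic admits a $\pi_1$-injective quasi-Fuchsian immersion into $M$.*

Here quasi-Fuchsian means that the image of the surface group is convex cocompact.

**Previous work.** Kahn and Markovic [KM] built orientable quasi-Fuchsian surfaces by gluing "good pants". Sun's modification [S] gives non-orientable ones of even Euler characteristic. Agol [A, §11, Question 7] asked about the odd case. Liu's proof, the only one I know of, needs four ingredients beyond [KM]:

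1. Liu and Markovic's identification of the panted cobordism group with the first homology of the frame bundle [LM].
2. A connection principle with prescribed homology class in the frame bundle [L, §3].
3. A refinement of the whole theory with errors $\varepsilon/R$ in place of $\varepsilon$.
4. Sun's injectivity theorem for panted 2-complexes [S].

The cobordism group is still used to close up prescribed subsurfaces in recent work [LRS].

**What is new.** Our proof uses none of these four ingredients. We write down three pairs of pants whose nine boundary words consist of one square and four conjugate pairs. Five traces of $2\times2$ integer matrices show that all three pants can be made good (§3). Gluing the pairs and folding the square gives a closed surface with $\chi=-3$. We then remove its creases by inserting cut-open Kahn–Markovic surfaces, which preserves the parity of $\chi$ (§4).

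The only result we take from the theory of good pants is the basic orientable construction, Theorem 2 below. The injectivity criterion is proved in full (§5), so even the criterion of [KM] is not needed.

Folding a doubly covered cuff, and inserting surfaces to keep certain cuffs apart, are ideas from [S] and [L]. The estimate in §5 combines the unit-shear crossing count of [KM] with a comparison of frames in the spirit of [KW, Appendix].

Passing to a double cover, we assume that $M$ is oriented. Let $\Gamma<\mathrm{SL}_2(\mathbb C)$ be the preimage of $\pi_1M<\mathrm{PSL}_2(\mathbb C)$. We choose constants in this order: a universal $D$, a small $\varepsilon>0$, and a large $R$.

## 2. Panted surfaces

**Pants.** Elements $X_1,X_2,X_3\in\Gamma$ with $X_1X_2=X_3$ determine a map of a pair of pants into $M$. Call it *good* if
$$\operatorname{tr}X_i=-2\cosh h_i,\qquad |\operatorname{Re}h_i-R|\le1,\qquad|\operatorname{Im}h_i|\le\varepsilon\qquad(i=1,2,3).$$

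We recall its standard description by skew right-angled hexagons ([K], [KM, §2]). Straighten the three boundary curves, or *cuffs*, to closed geodesics. Straighten the three *seams* joining them to common perpendiculars. The seams cut the $i$th cuff into two arcs, each of complex length $h_i$, the *half-length*. The seam opposite the third cuff has complex length $d'$, where
$$\cosh d'=\frac{\cosh h_3+\cosh h_1\cosh h_2}{\sinh h_1\sinh h_2},\qquad\text{so}\qquad d'=2e^{(h_3-h_1-h_2)/2}\bigl(1+O(e^{-R})\bigr).\tag{1}$$

Cuffs need not be primitive. As in [KW, §§2.1–2.2], a closed geodesic is a map from a fixed circle, and normal vectors and gluings refer to that circle.

**Feet, shear and bend.** The unit normal bundle of an oriented cuff of half-length $h$ is a copy of $\mathbb C/(2h\mathbb Z+2\pi i\mathbb Z)$. The two normal vectors pointing along the seams are the *feet* of the pants. They differ by $h$. Writing a foot as $th+i\theta$ with $t,\theta$ real, we call $\theta\in\mathbb R/2\pi\mathbb Z$ the *direction* of the pants at this cuff.

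Suppose two good pants are glued along a cuff. The *bend* is the distance from the difference of their directions to $\pi$. Given a local orientation of the surface, the *shear* is
$$s=(\text{foot on the left})-(\text{foot on the right})-i\pi\ \in\ \mathbb C/(h\mathbb Z+2\pi i\mathbb Z).$$
It does not depend on the orientation of the cuff. If $s\equiv th+ib$ with $t,b$ real and $|b|\le\pi$, the bend is $|b|$. In particular, $|s-1|\le\varepsilon/R$ implies that the bend is at most $\varepsilon$.

**Surfaces.** A *panted surface* is a map $f\colon\Sigma\to M$ of a compact surface, together with disjoint simple closed curves, again called cuffs, that cut it into straightened good pants. Cuffs may be one-sided. For those, the shear and bend are read in the universal cover.

The *model metric* on $\Sigma$ is the hyperbolic metric whose half-lengths and shears are the real parts of those of $f$. We parametrize $f$ to preserve arclength on the cuffs and to send the ends of the model seams to the base points of the corresponding feet. By (1), the model length $d$ and the complex length $d'$ of a seam satisfy
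$$d\asymp e^{-R/2},\qquad |d'-d|=O(\varepsilon d).\tag{2}$$

**Theorem 2** (Kahn–Markovic). *For every sufficiently small $\varepsilon>0$ and every $r\ge r_0(M,\varepsilon)$, there is a closed oriented surface $S\to M$, possibly disconnected, glued from pants, with the following properties.*

- *All half-lengths are within $\varepsilon$ of $r$, and all shears are within $\varepsilon/r$ of $1$.*
- *If a closed geodesic $\gamma$ has complex length within $\varepsilon$ of $2r$, then every unit normal vector of $\gamma$ is within $\varepsilon$ of a foot of some pants of $S$ with cuff $\gamma$.*

This is the construction of [KM] in the form given by Kahn and Wright [KW]. One takes a copy of every oriented pants with half-lengths within $\varepsilon$ of $r$. Their feet equidistribute, and Hall's marriage theorem matches them. See [AA, Theorem 1.3 and §3] for this version in closed manifolds.

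We use Theorem 2 for $r=R$ and $r=R+\log2$. In both cases its pants are good in our sense.

The following criterion is proved in §5.

**Proposition 3.** *There is a universal $D$ such that the following holds for small $\varepsilon$ and large $R$. Let $f\colon\Sigma\to M$ be a closed connected panted surface, with each cuff labelled ordinary or special. Suppose that:*

- **(a)** *the complement of the special cuffs is oriented, and every ordinary cuff has $|s-1|\le\varepsilon/R$;*
- **(b)** *every cuff has bend at most $6\varepsilon$;*
- **(c)** *in the model metric, a geodesic segment of length at most $D$ in $\widetilde\Sigma$ meets at most two lifts of special cuffs.*

*Then $f$ is $\pi_1$-injective and quasi-Fuchsian.*

## 3. Three pairs of pants

For $p,q\in\Gamma$, put
$$w_0=p^4,\quad w_1=p^2q^2,\quad w_2=p^{-2}q^2,\quad w_3=pqp^{-1}q,\quad w_4=pqpq^{-1},$$
and consider the following pants.

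| | $X_1$ | $X_2$ | $X_3=X_1X_2$ | conjugacy classes |
|---|---|---|---|---|
| $\Pi_1$ | $p^4$ | $p^{-2}q^2$ | $p^2q^2$ | $w_0,\ w_2,\ w_1$ |
| $\Pi_2$ | $pqpq^{-1}$ | $qp^{-1}qp$ | $pq^2p$ | $w_4,\ w_3,\ w_1$ |
| $\Pi_3$ | $pqpq^{-1}$ | $qp^{-2}q$ | $pqp^{-1}q$ | $w_4,\ w_2,\ w_3$ |

Each of $w_1,\dots,w_4$ occurs twice. The remaining word $w_0$ is a square.

**Lemma 4.** *For all large $R$, there are $p,q\in\Gamma$ such that $\operatorname{tr}w_j=-2\cosh h_j$ for $j=0,\dots,4$, with each $h_j$ within $\varepsilon/2$ of $R$ or of $R+\log2$. In particular, $\Pi_1,\Pi_2,\Pi_3$ are good.*

*Proof.* We first show that for every complex $2\times2$ matrix $N$ of rank one, there are $g_T\in\Gamma$ with $g_T/T\to N$ as $T\to\infty$.

Write $N=a\operatorname{diag}(1,0)\,b$ with $a,b\in\mathrm{SL}_2(\mathbb C)$, and let $\Delta_T=\operatorname{diag}(T,T^{-1})$. Let $U$ be any neighbourhood of the identity. The diagonal flow on $\Gamma\backslash\mathrm{SL}_2(\mathbb C)$ is mixing [M], so $\Gamma Ua\Delta_T$ meets $\Gamma Ub^{-1}$ for all large $T$. Thus $\Gamma$ meets $Ua\Delta_TbU^{-1}$. Dividing by $T$ and shrinking $U$ proves the claim.

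Now let $\zeta=e^{i\pi/4}$ and
$$P=\begin{pmatrix}1&0\\0&0\end{pmatrix},\quad Q=\begin{pmatrix}1&1\\1&1\end{pmatrix},\quad \bar P=\begin{pmatrix}0&0\\0&1\end{pmatrix},\quad \bar Q=\begin{pmatrix}1&-1\\-1&1\end{pmatrix}.$$
Choose $p,q\in\Gamma$, depending on $T$, with $p/T\to\zeta P$ and $q/T\to\zeta Q$. Inversion in $\mathrm{SL}_2$ is the adjugate, which is linear. So $p^{-1}/T\to\zeta\bar P$ and $q^{-1}/T\to\zeta\bar Q$. We have
$$\operatorname{tr}P^4=\operatorname{tr}PQ\bar PQ=\operatorname{tr}PQP\bar Q=1,\qquad \operatorname{tr}P^2Q^2=\operatorname{tr}\bar P^2Q^2=2.$$
Every $w_j$ has four letters, and $\zeta^4=-1$. Hence $T^{-4}\operatorname{tr}w_j$ tends to $-1$ or $-2$. Take $T=e^{R/4}$. ∎

## 4. Proof of Theorem 1

Fix $p,q$ as in Lemma 4, and let $\gamma_j$ be the closed geodesic of $w_j$.

**Lemma 5.** *For each $j$ and each direction $\theta$, there is an oriented panted surface $W_j(\theta)$, possibly disconnected, such that:*

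- *its Euler characteristic is even, and its interior cuffs have $|s-1|\le\varepsilon/R$;*
- *it has exactly two boundary circles, both mapping to $\gamma_j$: an "entrance" with direction within $2\varepsilon$ of $\theta$, and an "exit" with direction within $3\varepsilon$ of $\theta+\pi$;*
- *in the universal cover of each component, distinct boundary lines are more than $D$ apart.*

*Proof.* Theorem 2 gives a closed connected oriented panted surface $S$, with shears within $\varepsilon/R$ of $1$, that has a cuff over $\gamma_j$ with direction within $2\varepsilon$ of $\theta$ on one side. The bend is at most $\varepsilon$, so the direction on the other side is within $3\varepsilon$ of $\theta+\pi$.

Let $C\subset\mathbb H^2$ be a lift of this cuff, with stabilizer $\langle c\rangle<\pi_1S$. The elements $g\notin\langle c\rangle$ with $\operatorname{dist}(C,gC)\le D$ form finitely many double cosets $\langle c\rangle g_i\langle c\rangle$. No $g_i$ commutes with $c$. Since surface groups are residually finite, there is a finite quotient in which no $g_i$ commutes with $c$.

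The preimage of the cyclic group generated by the image of $c$ therefore misses these double cosets. In the corresponding finite cover, $C$ projects to a degree-one lift of the cuff, whose lifts to $\mathbb H^2$ are more than $D$ apart. Cut the cover along this curve. The cover is closed and orientable, and cutting preserves $\chi$, so $\chi$ is even. ∎

We now close up $\Pi_1\sqcup\Pi_2\sqcup\Pi_3$.

**The four pairs.** For $j=1,\dots,4$, let $\alpha$ and $\beta$ be the directions at the two boundary circles over $\gamma_j$. Choose directions
$$\theta_1=\alpha+\pi,\ \theta_2,\ \dots,\ \theta_n=\beta$$
with consecutive differences at most $\varepsilon$. Glue the first circle to the entrance of $W_j(\theta_1)$. Glue the exit of each $W_j(\theta_i)$ to the entrance of $W_j(\theta_{i+1})$, and the last exit to the second circle. These gluings need not respect orientations. Each has bend at most $6\varepsilon$.

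**The square.** Let $\alpha$ be the direction of $\Pi_1$ at $\gamma_0$. Attach $W_0(\alpha+\pi)$ there by its entrance. Its exit runs twice around the geodesic of $p^2$, so we may identify antipodal points of the exit. This creates a one-sided cuff and does not change $\chi$.

In the universal cover, the two sides of this cuff are exchanged by an element acting on $\mathbb H^3$ as a conjugate of $p^2$. The large eigenvalue $\lambda$ of $p^2$ satisfies $\lambda^2=-e^{h_0}$, so $p^2$ has complex translation length $h_0+i\pi$. The feet on the two sides therefore differ by $i\pi$ modulo $h_0$, and the bend is $0$.

**Conclusion.** We have built a closed panted surface with Euler characteristic $-3$ plus an even number. Some component $f\colon\Sigma\to M$ thus has odd Euler characteristic.

Label the interior cuffs of the pieces $W_j(\theta)$ ordinary, and all other cuffs special. Then (a) and (b) of Proposition 3 hold.

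Every lift of a special cuff has a lift of some $W_j(\theta)$ on at least one side. If a geodesic segment meets three lifts of special cuffs, it crosses such a piece, adjacent to the middle one, from boundary to boundary. Its length then exceeds $D$. This proves (c), so $f$ is $\pi_1$-injective and quasi-Fuchsian.

Finally, $TM$ is trivial and $\Sigma$ immerses in $\mathbb R^3$, so there is a bundle monomorphism $T\Sigma\to f^*TM$. By Hirsch's theorem [H], in positive codimension this implies that $f$ is homotopic to an immersion. ∎

## 5. Proof of Proposition 3

Identify $\widetilde\Sigma$ with $\mathbb H^2$ using the model metric. Let $\mathcal C\subset\mathbb H^2$ be the union of the lifted cuffs, and let $\tilde f\colon\mathbb H^2\to\mathbb H^3$ be a lift of $f$. Fix any $D$; implied constants below depend only on $D$. We show that, for large $R$,
$$\operatorname{dist}(\tilde fx,\tilde fy)=\operatorname{dist}(x,y)+O(\varepsilon)\qquad\text{if }x,y\in\mathcal C\text{ and }\operatorname{dist}(x,y)\le D.\tag{3}$$

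This is clear if $x$ and $y$ lie on one lifted cuff. Otherwise, let $[x,y]$ meet the lifted cuffs $C_0,\dots,C_k$, in order, at the points $x=x_0,\dots,x_k=y$. Orient all the $C_j$ towards the same side of $[x,y]$. Put $\ell_j=\operatorname{dist}(x_{j-1},x_j)$, so that $\sum\ell_j\le D$.

**Step 1: coordinates.** In a model hexagon, a seam is at distance at least $R-1$ from the other two seams. The opposite side joins those two seams and has length at most $R+1$, so it is at distance at least $(R-3)/2>D$ from the first seam.

Hence, if $[x_{j-1},x_j]$ meets a seam, it stays in the two adjacent hexagons and ends on the two cuffs joined by that seam. If it meets no seam, it lies in one hexagon. In either case, $C_{j-1}$ and $C_j$ are joined by a seam $\sigma_j$. Denote its model and complex lengths by $d_j$ and $d_j'$.

Let $u_j$ be the signed distance along $C_{j-1}$ from $\sigma_j$ to $x_{j-1}$. Let $v_j$ be the signed distance along $C_j$ from $\sigma_j$ to $x_j$. These are also the signed distances of $x_{j-1}$ and $x_j$ from the line containing $\sigma_j$, so
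$$|u_j-v_j|\le\ell_j.\tag{4}$$
The identity $\sinh\operatorname{dist}(x_{j-1},C_j)=\sinh d_j\cosh u_j$ and its counterpart for $v_j$ give
$$d_je^{|u_j|},\ d_je^{|v_j|}=O(\ell_j).\tag{5}$$
In particular, $|u_j|,|v_j|\le R/2+O(1)$ by (2).

For $0<j<k$, the signed distance along $C_j$ from $\sigma_j$ to $\sigma_{j+1}$ is
$$t_j=v_j-u_{j+1}=O(R).$$
In $\mathbb H^3$, the complex distance between the forward tangents of the corresponding seams is $t_j+i\phi_j$, for some $|\phi_j|\le\pi$. It is congruent to plus or minus the shear of $C_j$, modulo the half-length $h$ of $C_j$ and $2\pi i$. By (b),
$$|\phi_j|\le6\varepsilon+|t_j|\,\frac{|\operatorname{Im}h|}{\operatorname{Re}h}=O(\varepsilon).\tag{6}$$

**Step 2: the total angle is small.** Call $j$ *regular* if $C_j$ is ordinary and $|t_j|\le2$. By (a), a regular $j$ has $t_j+i\phi_j$ within $\varepsilon/R$ of $\pm1$. The sign is constant on each run of consecutive regular indices, because the pants along the run are coherently oriented.

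There are only $O(1)$ irregular indices. At most two come from special cuffs, by (c). Any other has $|t_j|\ge R-3$, by (a), so $|v_j|$ or $|u_{j+1}|$ is at least $R/2-2$. By (2) and (5), $\ell_j+\ell_{j+1}$ is then bounded below by a positive constant. Since $\sum\ell_j\le D$, this happens $O(1)$ times.

On a run $a,\dots,b$ of regular indices, (4) gives
$$\frac{b-a+1}{2}\le\Bigl|\sum_{j=a}^bt_j\Bigr|=\Bigl|v_a-u_{b+1}+\sum_{j=a+1}^b(v_j-u_j)\Bigr|=O(R).$$
So there are $O(R)$ regular indices in all, each with $|\phi_j|\le\varepsilon/R$. Using (6) for the irregular ones, we get
$$\sum_j|\phi_j|=O(\varepsilon).\tag{7}$$

**Step 3: comparing matrices.** Let
$$A(z)=\begin{pmatrix}e^{z/2}&0\\0&e^{-z/2}\end{pmatrix},\qquad B(z)=\begin{pmatrix}\cosh\frac z2&\sinh\frac z2\\ \sinh\frac z2&\cosh\frac z2\end{pmatrix}.$$
Their axes meet orthogonally at a point $o\in\mathbb H^3$. Use the frame they define at $o$ to identify the frame bundle with $\mathrm{PSL}_2(\mathbb C)$. Right multiplication by $A(z)$ or $B(z)$ then moves a frame a complex distance $z$ along its first or second vector, respectively.

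Travel from $x$ to $y$ along cuffs and seams, and likewise from $\tilde fx$ to $\tilde fy$. This gives $\operatorname{dist}(x,y)=\operatorname{dist}(o,go)$ and $\operatorname{dist}(\tilde fx,\tilde fy)=\operatorname{dist}(o,g'o)$, where
$$g=g_1\cdots g_k,\qquad g_j=A(-u_j)B(d_j)A(v_j),$$
$$g'=E_1g_1\,A(i\phi_1)\,E_2g_2\cdots A(i\phi_{k-1})\,E_kg_k,\qquad E_j=A(-u_j)B(d_j'-d_j)A(u_j).$$
By (2) and (5),
$$\|E_j-I\|=O(\varepsilon d_je^{|u_j|})=O(\varepsilon\ell_j).$$
Together with (7), this shows that the distances from $I$ of all the factors $E_j$ and $A(i\phi_j)$ sum to $O(\varepsilon)$.

Move these factors to the left of the product. Each is conjugated by a partial product $g_1\cdots g_j$. These partial products have norm $O(1)$, since they move $o$ by $\operatorname{dist}(x,x_j)\le D$. Hence $g'=Eg$ with $\|E-I\|\le e^{O(\varepsilon)}-1=O(\varepsilon)$. This proves (3).

**Step 4: local to global.** We use the standard stability of local quasi-geodesics [GH, Chapter 5]. There is a universal $L$ such that any map $c\colon\mathbb R\to\mathbb H^3$ satisfying
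$$\bigl|\operatorname{dist}(c(t),c(t'))-|t-t'|\bigr|\le5\qquad\text{for }|t-t'|\le L$$
is a quasi-geodesic with universal constants. Set $D=L+4$, and take $\varepsilon$ so small that the error in (3) is at most $1$.

A right-angled hexagon has area $\pi$, so it contains no disc of radius $1$. Seams have length less than $1$. So every point of $\mathbb H^2$ is within $2$ of $\mathcal C$.

Define $F\colon\mathbb H^2\to\mathbb H^3$ by choosing a nearest point of $\mathcal C$ and applying $\tilde f$. By (3), $F$ changes distances of at most $L$ by at most $5$. It therefore sends all geodesics to uniform quasi-geodesics, and so it is a quasi-isometric embedding.

On $\mathcal C$, the map $F$ equals the equivariant map $\tilde f$. Hence the orbit map $\pi_1\Sigma\to\mathbb H^3$ is a quasi-isometric embedding. It follows that $f_*$ has finite kernel and convex cocompact image. As $\pi_1\Sigma$ is torsion-free, $f_*$ is injective. ∎
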